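# THE DOMAIN OF THE KOLMOGOROV OPERATOR ASSOCIATED TO THE STOCHASTIC REFLECTION PROBLEM ON A CONVEX BODY OF A HILBERT SPACE

Claude

*Autonomous unpublished manuscript*

Let $N_p$ be the generator in $L^p$ of an Ornstein–Uhlenbeck process reflected in a bounded convex set $K$ with nonempty interior of a Hilbert space. We determine the domain of $N_p$ for $1<p\le2$, with no regularity assumption on the boundary. The case $p=2$ proves a conjecture of Barbu, Da Prato and Tubaro. For balls and a class of smooth sets we determine the domain for all $1<p<\infty$. Counterexamples show that in general neither the restriction $p\le2$ nor either assumption on $K$ can be dropped.

*Key words and phrases.* Reflected process, convex sets, Kolmogorov operators, Gaussian measures, Sobolev extension, traces, infinite-dimensional Neumann problem.

## 1. Introduction

An Ornstein–Uhlenbeck process confined to a closed convex subset $K$ of a Hilbert space $H$ is formally described by

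$$dX(t)+(AX(t)+N_K(X(t)))\,dt\ni dW(t),\qquad X(0)=x.\tag{1.1}$$

Here $A$ is positive and self-adjoint, $N_K$ is the normal cone and $W$ is a cylindrical Wiener process. Let $\mu$ be the centered Gaussian measure with covariance $Q=\frac12A^{-1}$, and let $\nu$ be $\mu$ conditioned to $K$. The Kolmogorov operator $N$ of (1.1) is the self-adjoint operator associated with the form $\frac12\int_K\langle D\varphi,D\psi\rangle\,d\nu$. We write $N_p$ for the generator of its semigroup in $L^p(K,\nu)$, and $\Sigma$ for the boundary of $K$.

In finite dimensions (1.1) was solved by Cépa [10], and $W^{2,p}$ estimates, $1<p\le2$, for the Neumann Laplacian of a convex domain are due to Adolfsson and Jerison [3]. The infinite-dimensional theory began with the cone of nonnegative functions [17, 23]; see [4, 19] for the construction of the process on other sets. When $K=H$, the domain of $N_p$ is known [13, 20].

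For smooth, uniformly convex $K$, Barbu, Da Prato and Tubaro [6] obtained, with $p=2$, the inclusion "$\subset$" in

$$D(N_p)=\Big\{\varphi\in W^{2,p}(K,\nu):\ \int_K|A^{1/2}D\varphi|^p\,d\nu<\infty,\ \ \langle D\varphi,\mathbf n\rangle=0\text{ on }\Sigma\Big\},\tag{1.2}$$

where $\mathbf n$ is the exterior normal. They conjectured equality [6, Remark 4.7]. Da Prato and Lunardi [14] extended the inclusion to gradient systems and gave a complete proof of the boundary condition on regular level sets. For the analogous operator built on the Malliavin gradient, Addona, Cappa and Ferrari [1] proved equality on half-spaces, and on other sets under an extension hypothesis. In that setting extension can fail for convex sets [7], and the general trace theorem loses integrability [9]. An extension theorem for the unit ball was recently obtained by Wang, Zhang and Zhao [22]. To our knowledge (1.2) has remained open, even for $p=2$.

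We prove the following.

- Equality (1.2) holds for **every** bounded closed convex set with nonempty interior and every $1<p\le2$ (Theorem 3.4).
- It holds for **all** $1<p<\infty$ on a class of smooth sets that contains every ball (Theorem 4.4).
- It fails for all $p>2$ on some set satisfying the assumptions of [6] (Proposition 5.2). For $p=2$ it fails in general if $K$ is unbounded or has empty interior (Proposition 5.3).

The paper is organized as follows. In Section 2 we contract $H$ into a small ball while compressing $\mu$ by a bounded factor. This gives an extension operator, an $L^p$ trace theorem and a Green formula on every convex body.

Section 3 treats $p\le2$. The passage below $p=2$ uses the obstacle decomposition of Ouyang, Spector and Stockdale [18]. That method was extended to sub-Markovian generators in [12] and applied to the second-order Gaussian Riesz transform in [11]; see also [8].

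Section 4 treats $p>2$, by a dimension-free version of the classical splitting into tangential and normal derivatives. Section 5 contains examples and counterexamples. The Appendix derives two inequalities from Bakry's theorem on Riesz transforms.

*Assumptions.* The space $H$ is real, separable and infinite-dimensional. Except in Proposition 5.3, we assume the following.

**Hypothesis 1.1.** (i) $Ae_k=\alpha_ke_k$ for an orthonormal basis $(e_k)$, with $0<\alpha_1\le\alpha_2\le\cdots$ and $\sum_k\alpha_k^{-1}<\infty$.

(ii) $K$ is closed, convex and bounded, with nonempty interior.

The next hypothesis is used only for $p>2$.

**Hypothesis 1.2.** $K=\{g\le1\}$, where $g$ is convex, $\inf g<1$, $Dg$ is Lipschitz continuous, and
$$|A^{1/2}(Dg(x)-Dg(0))|\le C(1+|A^{1/2}x|),\qquad x\in D(A^{1/2}).$$

We do not know whether the last inequality can be omitted.

*Notation.* We set $\lambda_k=1/(2\alpha_k)$ and $x_k=\langle x,e_k\rangle$, and $P_m$ is the projection onto $H_m=\operatorname{span}\{e_1,\dots,e_m\}$. The class $\mathcal F$ consists of the functions $\phi(x_1,\dots,x_m)$ with $\phi\in C_b^\infty$. Operators carry the Hilbert–Schmidt norm $|\cdot|$. We write $\|\cdot\|_p$ for the norm of $L^p(K,\nu)$, $q=p/(p-1)$ and $R_\lambda=(\lambda-N_p)^{-1}$.

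Let $\widetilde W^{1,p}(K,\nu)$ be the Banach space of those $\psi\in L^p$ which, for each $k$, have a version that is locally absolutely continuous inside almost every section of $K$ parallel to $e_k$, and for which $D\psi=\sum_kD_k\psi\,e_k\in L^p$. The closure of $\mathcal F$ in this space is $W^{1,p}(K,\nu)$. We use three standard facts:

- $D\psi=0$ a.e. on $\{\psi=0\}$.
- The two spaces coincide when $K=H$, as one sees by conditioning on $P_mx$.
- Lipschitz functions belong to $W^{1,p}$, and $|D\psi|$ is a.e. bounded by the local Lipschitz constant.

The space $W^{2,p}(K,\nu)$ consists of those $\varphi\in W^{1,p}$ with all $D_k\varphi\in W^{1,p}$ and $|D^2\varphi|\in L^p$. For a field $F=\sum_kF_ke_k$, $DF$ is the matrix with entry $D_jF_k$ in row $k$ and column $j$. The space $\mathcal V^p$ consists of the fields with all $F_k\in W^{1,p}(K,\nu)$ and
$$\|F\|_{\mathcal V^p}=\|DF\|_p+\|A^{1/2}F\|_p<\infty.$$
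Fields with finitely many components, all in $\mathcal F$, are called *elementary*. They are dense in $\mathcal V^p$, because $P_mF\to F$. Finally,
$$\operatorname{div}_\mu F=\sum_k(D_kF_k-2\alpha_kx_kF_k),\qquad L\varphi=\tfrac12\operatorname{div}_\mu D\varphi,$$
$$\Gamma\varphi=(|D^2\varphi|^2+|A^{1/2}D\varphi|^2)^{1/2},\qquad \mathcal W^p=\{\varphi\in W^{1,p}:D\varphi\in\mathcal V^p\}.$$
The space $\mathcal W^p$ is complete for the norm $\|\varphi\|_p+\|\Gamma\varphi\|_p$. The right side of (1.2) is $\{\varphi\in\mathcal W^p:\langle D\varphi,\mathbf n\rangle=0\text{ on }\Sigma\}$.

## 2. Sobolev spaces on a convex body

### 2.1. A contraction of $H$ into a ball

**Lemma 2.1.** *Let $a\in\bigcup_mH_m$ and $r>0$. There are a $1$-Lipschitz map $T:H\to\bar B(a,r)$ and a constant $c$ such that $T_t=(1-t)I+tT$ satisfies*
$$\int_H\psi(T_tx)\,\mu(dx)\le e^{ct}\int_H\psi\,d\mu,\qquad 0\le t\le\tfrac12,\tag{2.1}$$
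*for all Borel functions $\psi\ge0$.*

*Proof.* For $j\ge1$ let $X_j$ be spanned by the $e_k$ with $2^{-j-1}<\lambda_k\le2^{-j}$. Set $n_j=\dim X_j$ and $b_j=4+2\sqrt{n_j}$. Since $\sum_j2^{-j}n_j<\infty$, we can choose $J$ such that
$$\sum_{j\ge J}2^{-j}(b_j+j)^2\le r^2,\qquad a\in X_*:=\operatorname{span}\{e_k:\lambda_k>2^{-J}\}.$$
Define a continuous function $\zeta_j$ by $\zeta_j=0$ on $[0,b_j]$ and $\zeta_j'(u)=\min(1,e^{u-b_j-j})$ for $u>b_j$. Then
$$0\le\zeta_j'\le\min(1,\zeta_j+e^{-j}),\qquad 0\le u-\zeta_j(u)\le b_j+j.\tag{2.2}$$

We define $T$ separately on each block. On $X_*$ it is the constant $a$. On $X_j$, $j\ge J$, it is
$$y\mapsto\big(1-\zeta_j(u)/u\big)y,\qquad u=2^{j/2}|y|.$$
The derivative of this map has eigenvalues $1-\zeta_j'$ and $1-\zeta_j/u$, which lie in $[0,1]$. Its values have norm at most $2^{-j/2}(b_j+j)$. So $T$ is $1$-Lipschitz with values in $\bar B(a,r)$.

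Fix $j\ge J$, drop the index, and let $\rho$ be the Gaussian density on $X_j$. There $T_t$ is a bi-Lipschitz bijection and $\langle Q^{-1}y,y\rangle\ge u^2$. For $0\le s\le\frac12$ we have $1-(1-s)^2\ge s$ and $\log(1-s)\ge-2s$. Hence
$$\log\frac{\rho(T_ty)\det DT_t(y)}{\rho(y)}\ge\frac{t\zeta u}2-2t\zeta'-\frac{2tn\zeta}u\ge t\zeta\Big(\frac u2-2-\frac{2n}u\Big)-2te^{-j}\ge-2te^{-j}.$$
The last step holds because $\zeta(u)\neq0$ forces $u\ge4+2\sqrt n$. By a change of variables, (2.1) holds on $X_j$ with constant $2e^{-j}$.

On $X_*$, log-concavity gives $\rho(T_ty)/\rho(y)\ge(\rho(a)/\rho(0))^t$, and the Jacobian is at least $e^{-2t\dim X_*}$. So (2.1) holds there too. The constants are summable, and taking the product over the blocks proves (2.1). □

From now on we fix $\bar B(a,2r)\subset K$ and the corresponding map $T$. Let $\ell=\operatorname{diam}K$, $d(x)=\operatorname{dist}(x,K)$ and $d^*(x)=\operatorname{dist}(x,H\setminus K)$. The constants of this section depend only on $p,r,\ell,c,\alpha_1$, and all the arguments also apply in finite dimensions.

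Let $\pi$ be the projection of $x$ on $K$. By convexity, $K$ contains the ball of radius $rt$ centered at $(1-t)\pi+tTx$. Consequently, for $0<t\le\frac12$,
$$d(x)\le rt/2\quad\Longrightarrow\quad d^*(T_tx)\ge rt/2\ \text{ and }\ |T_tx-x|\le2\ell t.\tag{2.3}$$
In particular (2.1) gives $\mu(K)\le e^{ct}\mu(\operatorname{int}K)$ for all small $t$, so $\mu(\Sigma)=0$.

### 2.2. The extension operator

As in Stein's construction [21], we extend a function by averaging it over interior points.

**Theorem 2.2.** *For $1\le p<\infty$ there is a bounded linear operator $\mathcal E:W^{1,p}(K,\nu)\to W^{1,p}(H,\mu)$ with $\mathcal E\psi=\psi$ on $K$. Applied componentwise, it satisfies*
$$\int_H\big(|D\mathcal EF|^p+|A^{1/2}\mathcal EF|^p\big)d\mu\le C\int_K\big(|DF|^p+|A^{1/2}F|^p\big)d\mu,\qquad F\in\mathcal V^p.\tag{2.4}$$

*Proof.* Set $\tau=2d/r$. For $\psi\in\mathcal F$ define
$$\mathcal E\psi(x)=(1-8\tau(x))^+\int_1^2\psi(T_{s\tau(x)}x)\,ds\quad\text{if }\tau(x)<\tfrac14,$$
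and $\mathcal E\psi=0$ elsewhere. By (2.3), the points $T_{s\tau(x)}x$ lie in $K$, and $x\mapsto T_{s\tau(x)}x$ is $(1+8\ell/r)$-Lipschitz on $\{\tau<\frac14\}$. Thus $\mathcal E\psi$ is Lipschitz and equals $\psi$ on $K$. Outside $K$ we have a.e.
$$|\mathcal E\psi|\le M|\psi|,\qquad|D\mathcal E\psi|\le C\,M(|\psi|+|D\psi|),$$
where
$$Mh(x)=1_{\{0<\tau(x)<1/4\}}\int_1^2h(T_{s\tau(x)}x)\,ds.$$
By Minkowski's inequality the same bounds hold for elementary fields $F$, and $|A^{1/2}\mathcal EF|\le M|A^{1/2}F|$.

It remains to bound $M$. If $x\notin K$ and $\tau(x)\le t\le2\tau(x)<\frac12$, then (2.3) places $T_tx$ in $K_t=\{rt/2\le d^*\le2\ell t\}$. For $h\ge0$, the substitution $t=s\tau(x)$ and (2.1) give
$$\int_HMh\,d\mu\le2\int_0^{1/2}\frac{dt}t\int_H(h1_{K_t})(T_tx)\,\mu(dx)\le2e^{c/2}\log\frac{4\ell}r\int_Kh\,d\mu.$$
Since $(Mh)^p\le M(h^p)$, the theorem follows by density. □

The next result is an analogue of a theorem of Hino [16] for the Malliavin gradient.

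**Proposition 2.3.** *For $1<p<\infty$, $\widetilde W^{1,p}(K,\nu)=W^{1,p}(K,\nu)$.*

*Proof.* Let $\psi\in\widetilde W^{1,p}(K,\nu)$. Take a Lipschitz cutoff $\chi$ equal to $1$ on $\{d^*\ge rt/4\}$ and to $0$ on $\{d^*\le rt/8\}$. Then $\chi\psi\in W^{1,p}(H,\mu)$, so it is a limit of functions $\psi_n\in\mathcal F$.

The map $T_t$ is $1$-Lipschitz. By (2.1) and (2.3), the Lipschitz functions $\psi_n\circ T_t$ therefore converge in $W^{1,p}(K,\nu)$ to $\psi\circ T_t$, whose norm is bounded independently of $t$. As $t\to0$, $\psi\circ T_t\to\psi$ in $L^p(K,\nu)$: this is clear for bounded continuous functions, and (2.1) extends it to $L^p$. Reflexivity gives $\psi\in W^{1,p}(K,\nu)$. □

### 2.3. The surface measure and the trace

Integration by parts formulas on convex sets are known; see [2, 6, 19]. What we need in addition is the estimate (2.6), which has no weight and no loss of integrability.

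**Theorem 2.4.** *There are a finite measure $\sigma$ on $\Sigma$ and a Borel unit field $\mathbf n$ such that $N_K(y)=\mathbb R_+\mathbf n(y)$ for $\sigma$-a.e. $y$, and*
$$\int_K(D_k\psi-2\alpha_kx_k\psi)\,d\nu=\int_\Sigma\psi\,\mathbf n_k\,d\sigma,\qquad\psi\in\mathcal F,\ k\ge1.\tag{2.5}$$
*Moreover, for $1\le p<\infty$ and elementary $F$,*
$$\int_\Sigma|F|^p\,d\sigma\le C\int_K|F|^{p-1}(|F|+|DF|)\,d\nu.\tag{2.6}$$

*Proof. Step 1.* Let $0\le\psi\in\mathcal F$ and $t=2\varepsilon/r$. Applying (2.1) to $\psi1_K$ and using (2.3), we get
$$\int_{\{0<d\le\varepsilon\}}\psi\circ T_t\,d\mu\le(e^{ct}-1)\int_K\psi\,d\mu+\int_K(\psi-\psi\circ T_t)\,d\mu.$$
On $\{0<d\le\varepsilon\}$, a set whose measure tends to zero, $\psi\circ T_t-\psi=O(\varepsilon)$. Hence
$$\limsup_{\varepsilon\to0}\frac1\varepsilon\int_{\{0<d\le\varepsilon\}}\psi\,d\mu\le\frac2r\int_K(c\psi+\ell|D\psi|)\,d\mu.\tag{2.7}$$

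*Step 2.* Let $0\ne h\in\bigcup_mH_m$. Disintegrate $\mu$ along the lines parallel to $h$, and integrate by parts on each nondegenerate section of $K$. This gives
$$\int_K\big(\langle D\psi,h\rangle-\langle Q^{-1}h,x\rangle\psi\big)\,d\nu=\int_\Sigma\psi\,d(\sigma_h^+-\sigma_h^-),$$
where $\sigma_h^\pm$ are finite positive measures carried by the endpoints of the sections. In particular $\sigma_h^+$ is carried by
$$\Sigma_h=\{y\in\Sigma:y-sh\in K\text{ for some }s>0\}.$$
Since $\mathcal F$ separates finite measures, $\sigma_h=\sigma_h^+-\sigma_h^-$ is linear in $h$.

*Step 3.* Let $\Psi$ be elementary with $|\Psi|\le1$, let $0\le\psi\in\mathcal F$, and put $\theta_\varepsilon=(1-d/\varepsilon)^+$. Integration by parts on $H$ and (2.7) yield
$$\sum_k\int\psi\Psi_k\,d\sigma_{e_k}=\int_K\operatorname{div}_\mu(\psi\Psi)\,d\nu=-\lim_{\varepsilon\to0}\frac1{\mu(K)}\int_H\psi\langle\Psi,D\theta_\varepsilon\rangle\,d\mu\le C\int_K(\psi+|D\psi|)\,d\nu.$$
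Taking $\psi=1$, we see that the total variation measures of $(\sigma_{e_1},\dots,\sigma_{e_m})$ increase to a finite measure $\sigma$. Write $\sigma_{e_k}=\mathbf n_k\sigma$. Then $|\mathbf n|=1$ $\sigma$-a.e. and (2.5) holds. Taking the supremum over $\Psi$ gives
$$\int_\Sigma\psi\,d\sigma\le C\int_K(\psi+|D\psi|)\,d\nu.$$
Choosing $\psi=(\delta+|F|^2)^{p/2}$ and letting $\delta\to0$ proves (2.6).

*Step 4.* The positive part of $\sigma_h=\langle\mathbf n,h\rangle\sigma$ is carried by $\Sigma_h$. So for $\sigma$-a.e. $y$, and all $h$ with rational coordinates, $\langle\mathbf n(y),h\rangle>0$ implies $y\in\Sigma_h$. This in turn implies $\langle\xi,h\rangle\ge0$ for all $\xi\in N_K(y)$. By density of these $h$, $N_K(y)\subset\mathbb R_+\mathbf n(y)$. Finally, $N_K(y)\ne\{0\}$ by the Hahn–Banach theorem. □

By (2.6), restriction to $\Sigma$ extends to bounded trace operators $W^{1,p}(K,\nu)\to L^p(\Sigma,\sigma)$ and $\mathcal V^p\to L^p(\Sigma,\sigma;H)$. The boundary condition in (1.2) refers to this trace and holds $\sigma$-a.e. Formula (2.5) determines $\sigma$, so in the setting of [6] it is a multiple of the surface measure in [6, (2.11)].

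### 2.4. The Green formula

**Theorem 2.5.** *Let $1<p<\infty$ and $F\in\mathcal V^p$. The series $\operatorname{div}_\mu F$ converges in $L^p(K,\nu)$, and*
$$\|\operatorname{div}_\mu F\|_p\le C\|F\|_{\mathcal V^p}.\tag{2.8}$$
*For all $\psi\in W^{1,q}(K,\nu)$,*
$$\int_K\langle F,D\psi\rangle\,d\nu=-\int_K\psi\operatorname{div}_\mu F\,d\nu+\int_\Sigma\psi\langle F,\mathbf n\rangle\,d\sigma.\tag{2.9}$$

*Proof.* For elementary $F$, apply Proposition A.1 to $\mathcal EF$, use (2.4), and restrict to $K$. This gives (2.8). Since $K$ is bounded, (2.8) extends by continuity to all fields in $\mathcal V^p$ with finitely many components. Applied to $(P_n-P_m)F$, it shows that the series converges and that (2.8) holds on $\mathcal V^p$.

For elementary $F$ and $\psi\in\mathcal F$, (2.9) follows from (2.5). All its terms are continuous by (2.6) and (2.8). □

## 3. The domain of $N_p$ for $1<p\le2$

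We start from the known $L^2$ theory.

**Proposition 3.1.** *Let $\lambda>0$, $f\in L^2(K,\nu)$ and $\varphi=R_\lambda f$.*

(i) *$\varphi$ lies in the closure of $\mathcal F$ in $W^{2,2}(K,\nu)$, and $\|\Gamma\varphi\|_2\le3\|f\|_2$.*

(ii) *If $f\in\mathcal F$, then $|D\varphi|\le\lambda^{-1}\sup|Df|$ a.e.*

Part (i) is proved in [14, Section 3.1]. That section applies with zero potential to any closed convex sublevel set of a Lipschitz function; the regularity of the boundary is used in [14] only for the Neumann condition. It is also shown there that, for bounded continuous $f$, $\varphi$ is a limit in $W^{1,2}(K,\nu)$ of solutions of the penalized equations. These solutions satisfy the bound in (ii) because their drift is monotone [6, (4.15)–(4.16)].

**Proposition 3.2.** *Let $1<p<\infty$ and $\varphi\in\mathcal W^p$, with $\langle D\varphi,\mathbf n\rangle=0$ on $\Sigma$. Then $\varphi\in D(N_p)$ and $N_p\varphi=L\varphi$.*

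*Proof.* By Theorem 2.5, $f=\varphi-L\varphi\in L^p$. Let $h\in\mathcal F$ and $\psi=R_1h$. Both $\psi$ and $D\psi$ are bounded, so $\psi\in W^{1,q}$ by Proposition 2.3. By (2.9),
$$\int_Kf\psi\,d\nu=\int_K\big(\varphi\psi+\tfrac12\langle D\varphi,D\psi\rangle\big)d\nu=\int_K\varphi h\,d\nu.$$
The second equality holds for $\varphi\in\mathcal F$ by the definition of $\psi$, and hence for $\varphi\in W^{1,p}$. Since $R_1$ is symmetric, $\int h\,R_1f\,d\nu=\int h\varphi\,d\nu$ for all $h\in\mathcal F$. Thus $\varphi=R_1f$. □

The proof of the next lemma follows the method of [18, 11, 12].

**Lemma 3.3.** *For $f\in L^2(K,\nu)$ and $t>0$, we have $\nu(\Gamma R_1f>t)\le6\|f\|_1/t$.*

*Proof.* Put $s=t/3$, and let $u$ minimize
$$\int_K\big(\tfrac12v^2+\tfrac14|Dv|^2+s|v|-fv\big)\,d\nu$$
over $v\in W^{1,2}(K,\nu)$. The convex functional $\|v\|_1$ is continuous on $L^2$. So the sum rule for subdifferentials gives $u\in D(N)$ and
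$$u-Nu+w=f,\qquad|w|\le s,\qquad w=s\operatorname{sign}u\ \text{ on }\{u\ne0\}.$$

For $\tau>0$ we have $\int w\,e^{\tau N}u\,d\nu\le s\|u\|_1=\int wu\,d\nu$. Hence $\int wNu\,d\nu\le0$. Multiplying the equation by $w$, we obtain
$$s^2\nu(u\ne0)\le\|w\|_2^2\le\int_Kfw\,d\nu\le s\|f\|_1.$$

Now $R_1f=u+R_1w$. Since $u\in\mathcal W^2$, first $Du$ and then $D^2u$ vanish a.e. on $\{u=0\}$. By Proposition 3.1(i),
$$\nu(\Gamma R_1f>t)\le\nu(u\ne0)+9t^{-2}\|w\|_2^2\le2\|f\|_1/s.\qquad\square$$

**Theorem 3.4.** *Assume Hypothesis 1.1 and let $1<p\le2$. Then (1.2) holds, and the graph norm of $N_p$ is equivalent to the norm of $\mathcal W^p$. For $\varphi\in D(N_p)$,*
$$N_p\varphi=\sum_{k=1}^\infty\big(\tfrac12D_k^2\varphi-\alpha_kx_kD_k\varphi\big),$$
*with convergence in $L^p(K,\nu)$.*

*Proof.* Proposition 3.1(i), Lemma 3.3 and the Marcinkiewicz theorem give $\|\Gamma R_1f\|_p\le C_p\|f\|_p$ for $f\in L^2$. By density, $R_1$ maps $L^p$ boundedly into $\mathcal W^p$, and
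$$\tfrac12\int_K\langle D\varphi,D\psi\rangle\,d\nu=-\int_K\psi N_p\varphi\,d\nu,\qquad\varphi\in D(N_p),\ \psi\in\mathcal F.$$
Comparison with (2.9) gives
$$\int_K\psi(L\varphi-N_p\varphi)\,d\nu=\tfrac12\int_\Sigma\psi\langle D\varphi,\mathbf n\rangle\,d\sigma,\qquad\psi\in\mathcal F.$$
So the finite measures $(L\varphi-N_p\varphi)\nu$ and $\frac12\langle D\varphi,\mathbf n\rangle\sigma$ are equal. They are mutually singular because $\nu(\Sigma)=0$, so both vanish. This proves "$\subset$" and the formula for $N_p$. Proposition 3.2 and (2.8) give the converse inclusion and the other norm inequality. □

**Remark 3.5.** In [6], $W^{2,2}$ is defined through the closures of the individual operators $D_jD_k$. That space contains the closure of $\mathcal F$, and by Proposition 2.3 it is contained in ours. In view of Proposition 3.1(i), Theorem 3.4 for $p=2$ holds with any of these three definitions. In particular it proves the conjecture of [6].

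## 4. The domain of $N_p$ for $p>2$

In this section $p>2$ and Hypothesis 1.2 holds. We prove an estimate on finite-dimensional sections of $K$ and then pass to the limit.

Let $g_m$ be the convolution of $g|_{H_m}$ with a smooth even probability kernel. Take its support so small that, on $H_m$,
$$g\le g_m\le g+1/m,\qquad|A^{1/2}(Dg_m-P_mDg)|\le1.$$
Set $K_m=\{g_m\le1\}\subset K\cap H_m$. Choose the ball $\bar B(a,2r)$ so that $\sup g<1$ on it.

For large $m$, $K_m$ is a smooth convex body containing $\bar B(a,2r)\cap H_m$. On its boundary $1-g_m(a)\le\ell|Dg_m|$, so $|Dg_m|\ge c_1>0$ there, with $c_1$ independent of $m$. Hence the curvature of $\partial K_m$ is bounded uniformly in $m$. The constants of Section 2 are also uniform, since Lemma 2.1 can be applied in $H_m$ with the same $J$.

In Sections 4.1 and 4.2 we work in $H_m$, with $m$ large, and write $K,\Sigma,\nu,\sigma$ for the objects attached to $K_m$. **All constants are independent of $m$.**

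### 4.1. Two lemmas

**Lemma 4.1.** *Let $G,\Psi$ be Lipschitz fields on $K$, and set*
$$\mathcal B=\int_K\big(\operatorname{div}_\mu G\,\operatorname{div}_\mu\Psi-\operatorname{Tr}[DG\,D\Psi]-2\langle AG,\Psi\rangle\big)d\nu.$$

(i) *If $G=0$ on $\Sigma$, then $\mathcal B=0$.*

(ii) *If $G$ is smooth and both fields are tangent to $\Sigma$, then $|\mathcal B|\le C\int_\Sigma|G||\Psi|\,d\sigma$.*

*Proof.* For smooth $G$ we have $D_k\operatorname{div}_\mu G=\operatorname{div}_\mu D_kG-2\alpha_kG_k$. Two integrations by parts then give
$$\mathcal B=\int_\Sigma\big(\langle\Psi,\mathbf n\rangle\operatorname{div}_\mu G-\langle DG\,\Psi,\mathbf n\rangle\big)d\sigma.$$
Part (i) follows by approximating $G$ in $W^{1,2}$ by compactly supported fields. In case (ii), differentiating $\langle G,\mathbf n\rangle=0$ along $\Psi$ shows that the integrand equals $\langle G,D\mathbf n\,\Psi\rangle$. □

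Set $\Theta(v)=v/\max(|v|,c_1)$ and $Y_0=\Theta(Dg_m)$. Then $Y_0$ is $C$-Lipschitz, $|Y_0|\le1$, and $Y_0=\mathbf n$ on $\Sigma$. The quantities $|DY_0|$ and $|A^{1/2}Y_0|$ need not stay bounded as $m\to\infty$, so we replace $Y_0$ by a better field.

**Lemma 4.2.** *For each $\varepsilon>0$ there is a $C$-Lipschitz field $Z$, with $C$ independent of $\varepsilon$, such that $|Z|\le1$, $|Z-Y_0|\le\varepsilon$, and*
$$\big\|(|DZ|+|A^{1/2}Z|)\,w\big\|_s\le\varepsilon\|Dw\|_s+C_\varepsilon\|w\|_s\tag{4.1}$$
*for $s\in\{p,q\}$ and all Lipschitz functions $w$.*

*Proof.* Let $T$ now be the map of Lemma 2.1 for the ball $\bar B(0,\eta)$, with $\eta\le1$. Put $S=I-T$ and $\omega^2=1+|DS|^2+|A^{1/2}S|^2$.

On the block $X_j$ we have $S(y)=\zeta_j(u)y/u$ and $\alpha_k<2^j$. Using (2.2), and $u\ge b_j$ where $\zeta_j\ne0$, we see that this block contributes at most
$$\zeta_j'^2+n_j\zeta_j^2/u^2+\zeta_j^2\le4\zeta_j^2+2e^{-2j}$$
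to $\omega^2$. Its contribution to $-\operatorname{div}_\mu S$ is at least
$$\zeta_ju-\zeta_j'-n_j\zeta_j/u\ge\tfrac12\zeta_j^2-e^{-j}.$$
The contributions of $X_*$ are bounded on $K$. Hence $\omega^2\le C_\eta-8\operatorname{div}_\mu S$ on $K$.

Now $w\operatorname{div}_\mu S=\operatorname{div}_\mu(wS)-\langle Dw,S\rangle$, and $S$ is bounded on $K$. So (2.8) gives
$$\|\omega^2w\|_s\le C_\eta(\|Dw\|_s+\|\omega w\|_s).$$
Using $\omega\le\delta\omega^2+1/\delta$ and absorbing, we find for every $\delta>0$
$$\|\omega w\|_s\le\delta\|Dw\|_s+C_{\eta,\delta}\|w\|_s.\tag{4.2}$$

Let $b=Dg(0)$ and choose $l$ with $|b-P_lb|\le\eta$. For $m\ge l$ set
$$Z(x)=\Theta\big(Dg_m(Sx)-(P_m-P_l)b\big).$$
Then $Z$ is $C$-Lipschitz, $|Z-Y_0|\le C\eta$ and $|DZ|\le C|DS|$. By Hypothesis 1.2, $|A^{1/2}Z|\le C_\eta(1+|A^{1/2}S|)$. It remains to choose $\eta$ small, and then $\delta$ small in (4.2). □

### 4.2. The a priori estimate

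**Proposition 4.3.** *There are $\lambda\ge1$ and $C$ such that, for every smooth $f$, the solution of*
$$\lambda\varphi-L\varphi=f\ \text{ in }K,\qquad\langle D\varphi,\mathbf n\rangle=0\ \text{ on }\Sigma,$$
*satisfies $\|D\varphi\|_{\mathcal V^p}\le C\|f\|_p$.*

*Proof.* The solution is smooth up to $\Sigma$, and we put $F=D\varphi$. Let $\varepsilon\le\frac12$, take $Z$ from Lemma 4.2, and choose $\lambda$ with $\varepsilon\sqrt\lambda\ge\max(1,C_\varepsilon)$. Below, the constants are independent of $\varepsilon$ and $\lambda$. For fields and for functions, respectively, write
$$[\Psi]_s=\|\Psi\|_{\mathcal V^s}+\sqrt\lambda\|\Psi\|_s,\qquad[w]_s=\|Dw\|_s+\sqrt\lambda\|w\|_s.$$
Set $\mathcal R=\|f\|_p+\varepsilon[F]_p$. We shall prove that $[F]_p\le C\mathcal R$. This gives the result once $\varepsilon$ is fixed small enough.

*Step 1. Preliminary bounds.* We have $\lambda\|\varphi\|_p\le\|f\|_p$ and $\int(\langle D\varphi,Dw\rangle+2\lambda\varphi w)\,d\nu=2\int fw\,d\nu$. With Proposition A.2 for $B=\lambda$, these give
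$$\|\operatorname{div}_\mu F\|_p\le4\|f\|_p,\qquad\sqrt\lambda\|F\|_p\le C\|f\|_p.\tag{4.3}$$

Let $Y=Y_0/(1+\langle Z-Y_0,Y_0\rangle)$. This field is $C$-Lipschitz and $|Y-Z|\le3\varepsilon$. On $\Sigma$ it is normal and satisfies $\langle Y,Z\rangle=1$. For $s\in\{p,q\}$, Lipschitz $\Psi$ and Lipschitz $w$, the product rule and (4.1) give
$$\|D\langle\Psi,Y\rangle-(D\Psi)^*Z\|_s\le C\varepsilon[\Psi]_s,\tag{4.4}$$
$$\|D(wZ)-Z\otimes Dw\|_s+\|A^{1/2}(wZ)\|_s\le C\varepsilon[w]_s.\tag{4.5}$$
In particular $[\langle\Psi,Y\rangle]_s\le C[\Psi]_s$ and $[wZ]_s\le C[w]_s$. Put
$$v=\langle F,Y\rangle,\qquad F'=F-vZ.$$
By the boundary condition, $v=0$ on $\Sigma$.

*Step 2. The tangential part.* Write $\Lambda(G,\Psi)=\int(\langle DG,D\Psi\rangle+2\langle AG,\Psi\rangle)\,d\nu$. Take a smooth $\Psi$ with $[\Psi]_q\le1$, and set $w=\langle\Psi,Y\rangle$ and $\Psi'=\Psi-wZ$. Then $\Psi'$ is tangent to $\Sigma$, $[\Psi']_q\le C$, and
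$$\Lambda(F',\Psi)=\Lambda(F,\Psi')+\Lambda(F,wZ)-\Lambda(vZ,\Psi).$$
By (4.4) and (4.5), both $\Lambda(F,wZ)$ and $\Lambda(vZ,\Psi)$ equal $\int\langle Dv,Dw\rangle\,d\nu+O(\varepsilon[F]_p)$. Their main terms therefore cancel.

Since $DF$ is symmetric, Lemma 4.1(ii) applies to $\Lambda(F,\Psi')$. By (2.6) and Hölder's inequality, the boundary term is at most $C\lambda^{-1/2}[F]_p$. Together with (2.8) and (4.3), this gives $|\Lambda(F,\Psi')|\le C\mathcal R$.

By (4.3), we also have $\lambda|\int\langle F',\Psi\rangle\,d\nu|\le C\|f\|_p$. Proposition A.2 with $B=A+\lambda$ now yields
$$[F']_p\le C\mathcal R.\tag{4.6}$$

*Step 3. The normal part.* By (4.4), (4.5) and the symmetry of $DF$, the field $(DF')Z$ differs from $Dv-\langle Dv,Z\rangle Z$ by $O(\varepsilon[F]_p)$ in $L^p$. So by (4.6), for smooth $w$ with $[w]_q\le1$,
$$\int_K\langle Dv,Dw\rangle\,d\nu=\int_K\langle Dv,Z\rangle\langle Dw,Z\rangle\,d\nu+O(\mathcal R).$$
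The last integrand is $\operatorname{Tr}[(Z\otimes Dv)(Z\otimes Dw)]$. Since $vZ$ vanishes on $\Sigma$, Lemma 4.1(i) and (4.5) give
$$\int_K\langle Dv,Dw\rangle\,d\nu=\int_K\operatorname{div}_\mu(vZ)\operatorname{div}_\mu(wZ)\,d\nu+O(\mathcal R).$$

Here $\|\operatorname{div}_\mu(wZ)\|_q\le C$ by (2.8). The function $\operatorname{div}_\mu(vZ)=\operatorname{div}_\mu F-\operatorname{div}_\mu F'$ has $L^p$ norm at most $C\mathcal R$, by (4.3), (2.8) and (4.6). Also $\lambda|\int vw\,d\nu|\le C\|f\|_p$. Proposition A.2 with $B=\lambda$ gives $[v]_p\le C\mathcal R$. Therefore $[F]_p\le[F']_p+C[v]_p\le C\mathcal R$. □

### 4.3. Passage to the limit

We return to the original set $K\subset H$.

**Theorem 4.4.** *Under Hypotheses 1.1 and 1.2, the conclusions of Theorem 3.4 hold for all $1<p<\infty$.*

*Proof.* Let $p>2$ and $f\in\mathcal F$, and let $\varphi_m$ be the solution on $K_m$ given by Proposition 4.3. Regard functions on $H_m$ as functions of $P_mx$. Then $1_{K_m}\to1_K$ $\mu$-a.e., because $\mu(\Sigma)=0$.

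Let $\mathcal E_m$ be the extension operator of $K_m$. By Theorem 2.2, $\mathcal E_m\varphi_m$ is bounded in $W^{1,p}(H,\mu)$, and $\mathcal E_mD\varphi_m$ is bounded in the norm on the left of (2.4). Let $\varphi$ and $G$ be weak limits along a subsequence.

On $K_m$ we have $\mathcal E_mD\varphi_m=D\mathcal E_m\varphi_m$, so $G=D\varphi$ on $K$. Thus $\varphi\in\mathcal W^p$, with norm at most $C\|f\|_p$. The weak form of the equation, tested with $\psi\in\mathcal F$, passes to the limit and gives $\varphi=R_\lambda f$.

By density, $R_\lambda$ maps $L^p$ boundedly into $\mathcal W^p$. The boundary condition follows from Theorem 3.4, since $D(N_p)\subset D(N_2)$. Proposition 3.2 and Theorem 2.5 complete the proof. □

## 5. Examples and counterexamples

**Example 5.1.** Every ball satisfies Hypothesis 1.2, whatever its center. Next, let $H=L^2(0,1)$ and $A=-\Delta$ with Dirichlet conditions, and consider
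$$K=\Big\{x:\int_0^1j(x(\xi))\,d\xi\le\rho^2\Big\},\qquad j(0)=j'(0)=0,\quad0<C_1\le j''\le C_2.$$
Here $Dg(x)=\rho^{-2}j'(x)$ is Lipschitz in $H$ and has linear growth in $H_0^1=D(A^{1/2})$. So (1.2) holds for all $1<p<\infty$ in the examples of [6, Section 6], provided $j''$ is bounded.

### 5.1. The range of exponents

Corners in the plane are a classical obstruction to $W^{2,p}$ regularity [15]. In infinite dimensions a smooth set can contain a sequence of increasingly sharp rounded corners.

**Proposition 5.2.** *For every $A$ there is $g\in C^\infty(H)$ with $D^2g\ge2I$ such that $K=\{g\le1\}$ satisfies Hypothesis 1.1 and $D(N_p)\not\subset W^{2,p}(K,\nu)$ for every $p>2$.*

*Proof.* We take $g(x)=|x|^2+\sum_mh_m(x_m)$, where the $h_m$ are smooth, convex and zero on $(-\infty,\frac34]$. The sum is locally finite, so $g$ is smooth, and $\bar B(0,\frac34)\subset K\subset\bar B(0,1)$. In the unit ball at most one coordinate exceeds $\frac34$. So the part of $K$ in $\{x_m>\frac34\}$ depends only on $h_m$.

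*Claim.* Given $m$, $p>2$ and $M$, one can choose $h_m$ so that
$$\sup_{\lambda\ge1}\|D_m^2R_\lambda\|_{L^p\to L^p}>M,$$
whatever the other $h_k$ are.

Granting the claim, choose each $h_m$ for the exponent $2+1/m$ and for $M=m$. Suppose that $D(N_p)\subset W^{2,p}$ for some $p>2$. Then $D^2R_1$ is bounded on $L^p$ by the closed graph theorem. Since $R_\lambda=R_1(I-(\lambda-1)R_\lambda)$, the operators $D_m^2R_\lambda$, $\lambda\ge1$, are uniformly bounded on $L^p$ and on $L^2$. Interpolation contradicts the choice of $h_m$ for large $m$. It remains to prove the claim.

*Step 1. The planar model.* For $\kappa>0$ consider the sector
$$V=\{z\in\mathbb R^2:\tfrac85z_1+\tfrac65z_2+\kappa z_1^+<0\}.$$
Its opening is $\pi/\beta$, where $\beta\downarrow1$ as $\kappa\to0$. Fix $\kappa$ with $1<\beta\le2-2/p$.

Let $w=\chi(|z|)|z|^\beta\cos\beta\vartheta$, where $\vartheta$ is the angle measured from one side of $V$ and $\chi$ is a smooth cutoff equal to $1$ near $0$. Then $f_0=w-\frac12\Delta w$ is bounded with bounded support, and $w$ is the unique solution in $H^1(V)$ of the Neumann problem with datum $f_0$. Near the vertex, $\partial_1^2w$ is nonzero and homogeneous of degree $\beta-2$. Hence $\partial_1^2w\notin L^p(V)$.

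*Step 2. Rescaling.* Let $h_m$ be $\kappa(t-\frac45)^+$ mollified at scale $\varepsilon^2$. If the claim is false, then for each small $\varepsilon$ there is a choice of the other $h_k$ for which the supremum is at most $M$. Call the resulting set $K^\varepsilon$, and define
$$\varrho(x)=|x-x_me_m|,\qquad z_\varepsilon(x)=\varepsilon^{-1}\big(x_m-\tfrac45,\ \varrho(x)-\tfrac35\big),\qquad\pi_\varepsilon=\varepsilon^{-2}\mu|_{K^\varepsilon}.$$
For bounded $z=z_\varepsilon(x)$, the condition $x\in K^\varepsilon$ reads $\frac85z_1+\frac65z_2+\kappa z_1^++O(\varepsilon)\le0$.

The variable $x_{m+1}^2+x_{m+2}^2+x_{m+3}^2$ has a bounded continuous density, positive on $(0,\infty)$. So $(x_m,\varrho)$ has a density that is continuous at $(\frac45,\frac35)$, with some value $c_0>0$ there. For bounded Borel $\phi$ with bounded support, it follows that
$$\int\phi(z_\varepsilon)\,d\pi_\varepsilon\to c_0\int_V\phi\,dz.\tag{5.1}$$
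For $n\ge m+3$, conditioning on $x-P_nx$ gives similarly
$$\int_{\{|z_\varepsilon|\le R\}}|x-P_nx|^2\,d\pi_\varepsilon\le C_R\sum_{k>n}\lambda_k.\tag{5.2}$$

Let $\lambda=\varepsilon^{-2}$ and $u=\lambda R_\lambda(f_0\circ z_\varepsilon)$, and set
$$U_0=u,\qquad U_1=\varepsilon D_mu,\qquad U_2=\varepsilon\langle Du,D\varrho\rangle,\qquad U_3=\varepsilon^2D_m^2u.$$
The energy estimate bounds $u$ and $\varepsilon Du$ in $L^2(\pi_\varepsilon)$. Our assumption bounds $U_3$ in $L^p(\pi_\varepsilon)$. By (5.1), along a subsequence,
$$\int U_i\,\phi(z_\varepsilon)\,d\pi_\varepsilon\to c_0\int_Vv_i\phi\,dz,\qquad\phi\in C_c(\mathbb R^2),$$
with $v_0,v_1,v_2\in L^2(V)$ and $v_3\in L^p(V)$. Testing the equation for $u$ with $\phi(z_\varepsilon)$ gives
$$\int_V\big(v_0\phi+\tfrac12v_1\partial_1\phi+\tfrac12v_2\partial_2\phi\big)dz=\int_Vf_0\phi\,dz,\qquad\phi\in C_c^\infty(\mathbb R^2).\tag{5.3}$$

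*Step 3. Identification of the limit.* Let $\phi\in C_c^\infty(V)$. For small $\varepsilon$, the function $\phi(z_\varepsilon)$ is supported in $K^\varepsilon$, so we can integrate by parts without boundary terms. Doing so in the direction $e_m$ gives $v_1=\partial_1v_0$ and $v_3=\partial_1v_1$.

With $Z_n=\frac53(P_nx-x_me_m)$, we obtain
$$\int\varepsilon\langle Du,Z_n\rangle\phi(z_\varepsilon)\,d\pi_\varepsilon=-\int u\big(\langle D\varrho,Z_n\rangle\partial_2\phi(z_\varepsilon)+\varepsilon\phi(z_\varepsilon)\operatorname{div}_\mu Z_n\big)d\pi_\varepsilon.$$
On the support of $\phi(z_\varepsilon)$, the function $\operatorname{div}_\mu Z_n$ is bounded and $|Z_n-D\varrho|\le C(\varepsilon+|x-P_nx|)$. Let $\varepsilon\to0$ and then $n\to\infty$. By (5.2), we get $v_2=\partial_2v_0$.

Thus $v_0\in H^1(V)$, and (5.3) forces $v_0=w$. Then $\partial_1^2w=v_3\in L^p(V)$, contradicting Step 1. □

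### 5.2. The assumptions on $K$

The definitions of $N$ and $\mathcal W^2$ make sense for every closed convex set of positive measure. In this generality the classical Neumann condition is not enough.

**Proposition 5.3.** *For every $A$ there are two closed convex sets of positive measure, one with nonempty interior and the other bounded, each with the following property. Some $\varphi\in\mathcal W^2\setminus D(N)$ is the limit in $\mathcal W^2$ of functions $\varphi_i\in\mathcal F$ satisfying $D\varphi_i(y)\perp N_K(y)$ at every $y\in\Sigma$.*

*Proof.* On the unit ball of $\mathbb R^n$, the function $\eta(z)=z_1(3-|z|^2)$ satisfies the Neumann condition. We have
$$\Delta\eta=-2(n+2)z_1,\qquad|D^2\eta|^2=4\big(2|z|^2+(n+6)z_1^2\big).$$
The mean values of $(\Delta\eta)^2$ and $|D^2\eta|^2$ over the ball are therefore $4(n+2)$ and $12$.

Fix $0\ne\chi\in C_c^\infty(1,4)$. On the cone $\{(s,z)\in\mathbb R^{1+n}:|z|\le\theta s\}$ put
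$$u(s,z)=\chi(s^2+|z|^2)\,\eta\big(z/(\theta s)\big).$$
Both factors satisfy the Neumann condition on this cone, and $u$ extends to a smooth compactly supported function. Use the variables $(s,z')$ with $z'=z/(\theta s)$. As $\theta\to0$, $\theta^2D^2u$ converges uniformly to $s^{-2}\chi(s^2)D^2\eta(z')$. So for some $\theta=\theta_n\in(0,1)$ the integrals over the cone satisfy
$$\int(\Delta u)^2>\frac n3\int|D^2u|^2.$$

Choose mutually orthogonal spaces $E_n\cong\mathbb R^{1+n}$, $n\ge1$, spanned by basis vectors. Let $x^{(n)}$ be the component of $x$ in $E_n$, and $x^{(0)}$ the remaining component. Set
$$C_n=\{(s,z)\in E_n:|z|\le\theta_n(s+L_n),\ s\le L_n\},$$
$$K=\{x:|x^{(0)}|\le1,\ x^{(n)}\in C_n\text{ for all }n\ge1\}.$$
The set $C_n$ lies between the balls of radii $r_n=\theta_nL_n/2$ and $3L_n$. There are two choices.

- If $L_n=2/\theta_n$, then $K$ contains the unit ball.
- If $L_n=2^{-n}$, then $K$ is bounded. Choosing the $E_n$ so that $\sum_nr_n^{-2}\operatorname{Tr}(Q|_{E_n})<1$ gives $\mu(K)>0$, by Chebyshev's inequality.

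Let $o_n$ be the vertex of $C_n$, and put $\varphi_{n,\varepsilon}(x)=u((x^{(n)}-o_n)/\varepsilon)$. For small $\varepsilon$ this function satisfies the stated boundary condition. Since $\nu$ is a product measure, the classical Green formula on $C_n$ gives $\varphi_{n,\varepsilon}\in D(N)$ and $N\varphi_{n,\varepsilon}=L\varphi_{n,\varepsilon}$. As $\varepsilon\to0$, the second-order terms dominate and the Gaussian density becomes constant on the support. Hence
$$\lim_{\varepsilon\to0}\frac{\|N\varphi_{n,\varepsilon}\|_2^2}{\|\varphi_{n,\varepsilon}\|_{\mathcal W^2}^2}>\frac n{12}.$$
If the closed span of these functions in $\mathcal W^2$ were contained in $D(N)$, then $N$ would be bounded on it by the closed graph theorem. This is impossible. □

## Appendix

We use the following theorem of Bakry [5]. Let $U$ be smooth and convex on $\mathbb R^n$, with $e^{-U}$ integrable, and let $L_U=\frac12(\Delta-\langle DU,D\,\cdot\rangle)$. Then for $1<p<\infty$, in $L^p(e^{-U}dx)$,
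$$C_p^{-1}\|D\psi\|_p\le\|(-L_U)^{1/2}\psi\|_p\le C_p\|D\psi\|_p,\tag{A.1}$$
where $C_p$ depends only on $p$.

We also use the fact that, for independent standard Gaussian variables $\xi_i$ and vectors $h_i$ in a Hilbert space, the $L^p$ norm of $\sum_i\xi_ih_i$ is comparable to $(\sum_i|h_i|^2)^{1/2}$. The first proposition is a form of the generalized Meyer inequalities [13, 20].

**Proposition A.1.** *Let $1<p<\infty$, and let $F$ have finitely many components, each bounded and Lipschitz on $H$. Then, in $L^p(H,\mu)$,*
$$\|\operatorname{div}_\mu F\|_p\le C_p\big(\|DF\|_p+\|A^{1/2}F\|_p\big).$$

*Proof.* By density of polynomials in $W^{1,2p}(H,\mu)$, we may assume that $F$ is a polynomial field on $H_m$. Put $G_k=(\alpha_k-L)^{1/2}F_k$. Since $D_kL=(L-\alpha_k)D_k$, every polynomial $\psi$ of mean zero satisfies
$$\int\psi\operatorname{div}_\mu F\,d\mu=-\int\langle G,D(-L)^{-1/2}\psi\rangle\,d\mu.$$
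The function $\operatorname{div}_\mu F$ has mean zero, so (A.1) gives $\|\operatorname{div}_\mu F\|_p\le C_p\|G\|_p$.

On $H_m\times H_m$, with the product Gaussian measure, let $\xi_k=y_k/\sqrt{\lambda_k}$ and $\Phi(x,y)=\sum_kF_k(x)\xi_k$. Then
$$(-L_x-L_y)^{1/2}\Phi=\sum_kG_k\xi_k,\qquad D_x\Phi=\sum_k\xi_kDF_k,\qquad D_y\Phi=\sqrt2A^{1/2}F.$$
Applying (A.1) to $\Phi$ gives the required bound for $\|G\|_p$. □

**Proposition A.2.** *Let $p>2$, and let $K=\{g\le1\}\subset H_m$ be a smooth convex body with $g$ smooth and convex. Let $B=\operatorname{diag}(\beta_1,\dots,\beta_l)$ be positive. For Lipschitz $G:K\to\mathbb R^l$,*
$$\|DG\|_p+\|B^{1/2}G\|_p\le C_p\sup_\Psi\int_K\big(\langle DG,D\Psi\rangle+2\langle BG,\Psi\rangle\big)d\nu,$$
*where $\Psi$ ranges over the smooth maps with $\|D\Psi\|_q+\|B^{1/2}\Psi\|_q\le1$.*

*Proof.* Call the supremum $\mathcal S$. By density, maps $\Psi\in W^{1,2}(K)$ may also be used in it. Extend $G$ to a bounded Lipschitz map on $H_m$.

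Let $\gamma$ be the centered Gaussian measure on $\mathbb R^l$ with covariance $\frac12B^{-1}$. Set $\xi_i=\sqrt{2\beta_i}\,y_i$, $\Phi(x,y)=\sum_iG_i(x)\xi_i$ and $\Omega=K\times\mathbb R^l$. It suffices to prove that $\|D\Phi\|_{L^p(\nu\otimes\gamma)}\le C_p\mathcal S$.

For $\Xi\in W^{1,2}(\Omega,\nu\otimes\gamma)$ define $\Psi_i=\int\Xi\,\xi_i\,d\gamma$. Gaussian integration by parts gives $\sqrt2B^{1/2}\Psi=\int D_y\Xi\,d\gamma$, and hence
$$\int\langle D\Phi,D\Xi\rangle\,d\gamma=\langle DG,D\Psi\rangle+2\langle BG,\Psi\rangle.$$
By duality and the Gaussian moment bound, $|D\Psi|\le C_p\|D_x\Xi\|_{L^q(\gamma)}$. Therefore
$$\int_\Omega\langle D\Phi,D\Xi\rangle\,d(\nu\otimes\gamma)\le C_p\,\mathcal S\,\|D\Xi\|_{L^q(\nu\otimes\gamma)}.\tag{A.2}$$

Take a smooth, convex, nondecreasing function $\vartheta$ that vanishes exactly on $(-\infty,1]$, and put
$$\pi_n=\mu(K)^{-1}e^{-n\vartheta(g(x))}\,\mu\otimes\gamma.$$
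In $L^2(\pi_n)$, the orthogonal projection onto gradients is a constant multiple of $\mathcal T\mathcal T^*$, where $\mathcal T=D(-L_U)^{-1/2}$ is the Riesz transform of $\pi_n$. By (A.1) for the exponents $p$ and $q$, this projection has norm at most $C_p$ on $L^q(\pi_n)$.

Let $\Upsilon$ be a bounded field vanishing outside $\Omega$, and let $D\Xi$ be its projection. Then, by (A.2),
$$\int_\Omega\langle D\Phi,\Upsilon\rangle\,d(\nu\otimes\gamma)=\int\langle D\Phi,D\Xi\rangle\,d\pi_n\le C_p\big(\mathcal S+\|1_{\Omega^c}D\Phi\|_{L^p(\pi_n)}\big)\|\Upsilon\|_{L^q(\nu\otimes\gamma)}.$$
Let $n\to\infty$ and take the supremum over $\Upsilon$. □
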